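\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,graphicx}
\usepackage[margin=2.4cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rk}{Remark}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\cn}{{:}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\J}{\mathrm{J}}
\newcommand{\Co}{\mathrm{Co}}
\newcommand{\Fi}{\mathrm{Fi}}
\newcommand{\Suz}{\mathrm{Suz}}
\newcommand{\McL}{\mathrm{McL}}
\newcommand{\Ly}{\mathrm{Ly}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\HN}{\mathrm{HN}}
\newcommand{\He}{\mathrm{He}}
\newcommand{\Ru}{\mathrm{Ru}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\ON}{\mathrm{O'N}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Tits}{{}^2F_4(2)'}
\newcommand{\SL}{\mathrm{SL}}

\begin{document}
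\title[Triangles and binary sporadic groups]{Triangles and the binary actions\\ of sporadic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the classification, due to del Valle and Gill, of the binary actions of the quasisimple sporadic groups. We also correct it: $2.\Suz$ and $6.\Suz$ have binary actions that are missing from their list. The proof examines the smallest intersections of point stabilisers and needs no enumeration of subgroups.
\end{abstract}
\maketitle

\section{Introduction}

An action of a finite group is \emph{binary} if one can decide whether two tuples of points lie in the same orbit by looking at two coordinates at a time. The notion comes from Cherlin's work on finite homogeneous structures~\cite{Ch}. The primitive binary groups are known~\cite{GLS22}, as are the binary actions of the alternating groups~\cite{GG23}, and there are partial results for other simple groups~\cite{GG25,GGL25}.

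Recently del Valle and Gill~\cite{dVG} treated the quasisimple sporadic groups. Starting from work of Craven, del Valle and Parker~\cite{CDP}, they take the groups in turn, list candidate stabilisers by machine and eliminate these by random searches. A long further analysis handles intransitive actions. We give a simpler proof, which also shows that their statement needs two additions.

Outside Section~\ref{sec:machine}, $G$ is quasisimple, $Z=Z(G)$, and $S=G/Z$ is a sporadic simple group or the Tits group. Bars denote images in $S$. We call the elements in Table~\ref{tbl:special} \emph{special}, and begin with the transitive case.

\begin{thm}\label{thm:trans}
A faithful transitive action of $G$ with point stabiliser $H$ is binary if and only if $H$ is trivial or is generated by a special element.
\end{thm}

\begin{table}[h]
\begin{tabular}{|l|l|}\hline
Group & Special elements\\\hline
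any $G$ with $S\in\{\Co_2,\Fi_{22},\Fi_{23},\B\}$ & involutions with image in 2A\\
any $G$ with $S\in\{\McL,\Ly\}$ & elements of order 3 with image in 3A\\
$2.\J_2$, $2.\Suz$, $6.\Suz$, $2.\Co_1$ & elements of order 3 with image in 3A\\
$2.\J_2$ & involutions of trace 2 in degree 6 (class 2c)\\\hline
\end{tabular}
\caption{The special elements. Classes of $S$ have their names from~\cite{atlas}.}\label{tbl:special}
\end{table}

The main result covers all actions.

\begin{thm}\label{thm:main}
An action of $G$ is binary if and only if one of the following holds:
\begin{enumerate}
\item[(i)] every point stabiliser other than $G$ is contained in $Z$; or
\item[(ii)] one of the sets listed for $G$ in Table~\ref{tbl:sets} contains a conjugate of every point stabiliser other than $1$ and $G$.
\end{enumerate}
\end{thm}

\begin{table}[h]
\begin{tabular}{|l|l|}\hline
$G$ & Sets of stabilisers\\\hline
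$\Co_2,\Fi_{22},\Fi_{23},\B$ & $\{\gen g\}$\\
$\McL,\Ly$ & $\{\gen h\}$\\
$2.\J_2$ & $\{Z,\gen g,\gen h\}$\\
$2.\Suz$, $2.\Co_1$ & $\{Z,\gen h\}$\\
$6.\Suz$ & $\{Z,\gen{z^2},\gen{z^3},\gen h,\gen{h,z^2}\}$; $\{\gen{z^3},\gen{hz^2}\}$\\
$3.\McL$ & $\{Z,\gen h,\gen{h,z}\}$; $\{\gen{hz}\}$\\
$2.\B$ & $\{Z,\gen{g,z}\}$; $\{\gen g\}$\\
$2.\Fi_{22}$ & $\{Z,\gen g,\gen{g,z}\}$; $\{Z,\gen{gz},\gen{g,z}\}$; $\{\gen g,\gen{gz}\}$\\
$3.\Fi_{22}$ & $\{Z,\gen g,\gen{g,z}\}$\\
$6.\Fi_{22}$ & $\{Z,\gen{z^2},\gen{z^3},\gen{g,z},\gen{g,z^3},\gen g,\gen{gz^2}\}$;\\
& $\{Z,\gen{z^2},\gen{z^3},\gen{g,z},\gen{g,z^3},\gen{gz},\gen{gz^3}\}$;\\
& $\{\gen{z^2},\gen g,\gen{gz},\gen{gz^2},\gen{gz^3}\}$\\\hline
\end{tabular}
\caption{Here $Z=\gen z$, $g$ is a special involution, and $h$ is a special element of order 3 that is conjugate to its inverse.}\label{tbl:sets}
\end{table}

\begin{rk}
These are Theorems 1.1 and 1.2 of~\cite{dVG}, except that $2.\Suz$ and $6.\Suz$ are absent there. As printed, those theorems are false for these two groups. Indeed, $6.\Suz$ is the centraliser of a special element in $2.\Co_1$, and it contains further special elements of $2.\Co_1$. If $H<M<G$ and $G$ is binary on the cosets of $H$, then so is $M$ (see~\cite[Lemma 1.7.2]{GLS22}). Thus the entry for $2.\Co_1$ in~\cite{dVG} already forces one for $6.\Suz$. For every other group our statements agree with theirs.
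\end{rk}

The main simplification is to study a minimal non-trivial intersection of stabilisers in place of a stabiliser. Such a subgroup absorbs every solution of $xyw=1$ in its conjugates, and this forces it to have prime order. It remains to exclude the intersections one step higher, and only nine of the simple groups reach that stage. The intransitive case then reduces to counting lines in a plane over $\mathbb F_2$ or $\mathbb F_3$.

We build on ideas of Gill and Guillot~\cite{GG23}: Lemma~\ref{lem:split} is a form of their criterion for triples, our generic elements refine their elements of maximal fixity, and our group $\Delta(x)$ is their component group with the commuting condition removed. Maximal normalisers are exploited much as in~\cite{CDP,dVG}. No result of~\cite{dVG} is used. From~\cite{CDP}, which is partly computational, we take only the statement about involutions (Theorem~\ref{thm:CDP}). Other facts about sporadic groups, such as subgroups, centralisers, power maps and characters, come from~\cite{atlas} and~\cite[Table 5.3]{GLS3}, and ranks of actions from~\cite{BL}. We make no machine computations.

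Section~\ref{sec:machine} contains the general lemmas. Section~\ref{sec:class} shows that a faithful transitive binary action is as described in Theorem~\ref{thm:trans}. Section~\ref{sec:intrans} proves the converse and Theorem~\ref{thm:main} together.

\section{General machinery}\label{sec:machine}

Let a finite group $G$ act on a finite set $\Omega$. The action is \emph{binary} if, for $n\geq2$, two $n$-tuples lie in the same orbit whenever each pair of corresponding $2$-subtuples does. A subgroup is \emph{closed} if it is $G$ or an intersection of point stabilisers. Given subgroups $H_1,H_2,H_3$ and elements $h_i\in H_i$ with $h_1h_2h_3=1$, we say that this triple \emph{splits} if
\[
h_1=a^{-1}b,\quad h_2=b^{-1}c,\quad h_3=c^{-1}a
\qquad\text{for some } a\in H_3\cap H_1,\ b\in H_1\cap H_2,\ c\in H_2\cap H_3 .
\]

\begin{lemma}\label{lem:split}
The action is binary if and only if every such triple with $H_1,H_2,H_3$ closed splits. For arbitrary subgroups, a triple splits whenever one $H_i$ contains another.
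\end{lemma}
\begin{proof}
The elements taking $\alpha$ to $\beta$ form the empty set or a right coset of $G_\alpha$, and every right coset arises. So the action is binary exactly when any pairwise intersecting right cosets of point stabilisers have a common element. Each coset of a closed subgroup is an intersection of such cosets, so we may allow all closed subgroups here. It then suffices to consider three cosets, as we may replace two cosets by their intersection and use induction.

Let $X_1,X_2,X_3$ be pairwise intersecting right cosets of $H_1,H_2,H_3$, and choose $g_{ij}\in X_i\cap X_j$. Put $h_1=g_{31}g_{12}^{-1}$, $h_2=g_{12}g_{23}^{-1}$ and $h_3=g_{23}g_{31}^{-1}$; every triple arises in this way. Common elements $g$ correspond to splittings via $(a,b,c)=(gg_{31}^{-1},gg_{12}^{-1},gg_{23}^{-1})$. Finally, if $H_i\leq H_j$ then $X_i\subseteq X_j$, so a common element exists.
\end{proof}

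A \emph{triangle} is a triple $(x,y,w)$ with $xyw=1$ whose entries generate conjugate subgroups. Join two conjugates of $\gen x$ if they are generated by entries of one triangle, and let $\Delta(x)$ be the group generated by the connected component of $\gen x$.

Write $\cl(x)$ for the smallest closed subgroup containing $x$, and call $x$ \emph{generic} in $L$ if $\cl(x)=L$. An \emph{atom} is a minimal non-trivial closed subgroup. A non-trivial closed subgroup is \emph{thin} if it properly contains at most one non-trivial closed subgroup. In particular, atoms are thin.

\begin{lemma}\label{lem:generic}
Suppose that the action is faithful and binary, and let $x\ne1$ be generic in $L$.
\begin{enumerate}
\item[(a)] If $x^g\in L$ then $g\in N_G(L)$. In particular, $N_G(\gen x)\leq N_G(L)$.
\item[(b)] Suppose that $L$ is thin. If $xyw=1$ and each of $y,w$ lies in a conjugate of $L$, then $y,w\in L$. Hence $\Delta(x)\leq\gen{x^{N_G(L)}}\leq L$.
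\item[(c)] Suppose that every proper closed subgroup of $L$ is trivial or an atom, and let $(x,y,w)$ be a triangle not contained in $L$. Then $x=a^{-1}b$, $y=b^{-1}c$ and $w=c^{-1}a$, where $a,b,c$ are non-trivial elements of the distinct atoms $\cl(w)\cap L$, $L\cap\cl(y)$ and $\cl(y)\cap\cl(w)$. If $x$ and $y$ commute, then so do $a$ and $b$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) We have $L^g=\cl(x^g)\leq L$.

(b) Let $y\in L_2$ and $w\in L_3$, with $L_2,L_3$ conjugate to $L$. By Lemma~\ref{lem:split}, $x\in(L\cap L_3)(L\cap L_2)$. If both factors were proper in $L$, then $x$ would lie in a proper closed subgroup of $L$. So $L_2$ or $L_3$ equals $L$, and $y,w\in L$. The last claim follows from (a) by moving along the component.

(c) The closures of $x,y,w$ are conjugate. They are distinct, as otherwise one of them would contain the triangle and all three would equal $L$. So their pairwise intersections are trivial or atoms. Split the triple by Lemma~\ref{lem:split}. Since $x$ is generic, $a$ and $b$ are non-trivial and lie in distinct atoms $A$ and $B$, and likewise for the other two pairs. If $x$ commutes with $y$, then it normalises all three closures, and hence $A$ and $B$. Thus $b$ normalises $A$ and $a$ normalises $B$, so $[a,b]\in A\cap B=1$.
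\end{proof}

We next give two sources of triangles. An element $x$ of odd prime order $p$ is \emph{wild} if some generator of $\gen x$ lies in a triangle that does not generate a $p$-group. In that case $\Delta(x)$ is not a $p$-group.

\begin{lemma}\label{lem:abelian}
Let $x$ have odd order and normalise an abelian subgroup $V$. Then $(x,x^v,(xx^v)^{-1})$ is a triangle for each $v\in V$, so $[V,x]\leq\Delta(x)$. If $x$ has prime order $p$ and $[V,x]$ is a non-trivial $p'$-group, then $x$ is wild.
\end{lemma}
\begin{proof}
The maps $v\mapsto[x,v]$ and $v\mapsto[x^2,v]$ both have image $[V,x]$, because $\gen x=\gen{x^2}$. So $xx^v=x^2[x,v]$ is conjugate to $x^2$. The group generated by the triangle contains $[x,v]$.
\end{proof}

\begin{lemma}\label{lem:count}
Let $P=\gen x$ have odd prime order $p$ and be a non-normal Sylow subgroup of $M\leq G$. Put $N=N_M(P)$. Then $x$ is wild if $|N:P|<p-1$, or if $|N:P|=p-1$ and $M\setminus N$ contains an involution.
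\end{lemma}
\begin{proof}
Suppose that $x$ is not wild, so that any triangle in $M$ meeting $P$ lies in $P$. Put $n=|M:N|$. Then the $(n-1)(p-1)$ elements of order $p$ in $M\setminus N$ lie in distinct right cosets of $P$. There are $(n-1)|N:P|$ such cosets outside $N$, so $|N:P|\geq p-1$. If equality holds, an involution outside $N$ has the form $uy$ with $1\neq u\in P$ and $y\notin P$ of order $p$. But then $(u,yuy^{-1},y^2)$ is a triangle.
\end{proof}

\section{The classification}\label{sec:class}

We return to sporadic $G$. The first two subsections concern triangles in $G$ and involve no action.

\subsection{Special elements}

For involutions, the graph defining $\Delta(x)$ is that of Gill and Guillot.

\begin{thm}[{\cite[Theorem 1.1, Lemma 2.12, Propositions 3.1--3.3]{CDP}}]\label{thm:CDP}
Let $t\in G$ be a non-central involution, and join $u,v\in t^G$ when $uv\in t^G$. This graph has no edges if $t$ is special. Otherwise it is connected, so $\Delta(t)=G$.
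\end{thm}

\begin{lemma}\label{lem:special}
If $x,y,w$ are special and $xyw=1$, then all three have order $3$ and $\gen{\bar x}=\gen{\bar y}=\gen{\bar w}$. In particular, a subgroup $p\times p$ meeting $Z$ trivially has a non-special element of order $p$.
\end{lemma}
\begin{proof}
Three involutions are excluded by Theorem~\ref{thm:CDP}, applied to $S$ or to $2.\J_2$. Suppose next that all three elements have order 3.

Let $S$ be $\McL$ or $\Ly$. It has rank 5 on its subgroups of type 3A. The four non-trivial orbitals are represented by pairs generating $3^2$, $\SL_2(3)$, $\SL_2(5)$ and $5^{1+2}\cn3$. The first three come from $3$-cycles in $2.A_8$, and the last is visible in $\McL$, hence in $3.\McL<\Ly$. Now $\gen{\bar x,\bar y}$ is a quotient of the Euclidean $(3,3,3)$ triangle group, so it has an abelian normal subgroup of index at most 3. Of the four groups this leaves only $3^2$, and there the product of the two generators lies in 3B. So $\gen{\bar x}=\gen{\bar y}$.

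The groups $2.\J_2$, $6.\Suz$ and $2.\Co_1$ have faithful irreducible representations of degrees $d=6,12,24$ in which 3A lifts to elements $h$ of order 3 and trace $-d/2$. These satisfy $h^{-1}=-1-h$; they are quadratic elements in the sense of~\cite{Wa}. Replacing $x,y,w$ by such lifts of their images gives $xyw=\zeta$, a scalar with $\zeta^3=1$. Hence $\tr(xy)=-\zeta d/2$. This number is real, since
\[
\overline{\tr(xy)}=\tr(y^{-1}x^{-1})=\tr\big((1+y)(1+x)\big)=\tr(xy).
\]
So $\zeta=1$ and $\tr(xy^{-1})=-\tr(x)-\tr(xy)=d$, which gives $x=y$.

Mixed orders occur only in $2.\J_2$. In degree 6, a product of two special involutions fixes a non-zero vector, whereas a special element of order 3 does not. If instead $x,y$ have order 3 and $xy$ is an involution, then $(x,yxy^{-1},y^2)$ is a triangle, and the previous paragraph gives the contradiction $y\in\gen x$.
\end{proof}

\subsection{Elements of odd prime order}

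\begin{prop}\label{prop:odd}
Let $x\in G\setminus Z$ be a non-special element of odd prime order $p$. Then $\Delta(x)$ is not a $p$-group. Moreover $x$ is wild, except possibly when $\bar x$ is in class {\rm 3A} of $\Co_3$ or class {\rm 7A} of $\ON$.
\end{prop}

\begin{table}[h]
\resizebox{\textwidth}{!}{\begin{tabular}{|l|l|l|l|}\hline
$S$ & $p=3$ & $p\geq5$ & $N_S(\gen{\bar x})$ for other $p$\\\hline
$\M_{11}$ & $2^2\cn3$ & $11\cn5$ & $11\cn5$\\
$\M_{12}$ & $\M_{11}$ (A), $2^2\cn3$ (B) & $\M_{11}$ & \\
$\M_{22}$ & $7\cn3$ & $2^4\cn5$, $2^3\cn7$ & \\
$\M_{23}$ & $7\cn3$ & $\M_{22}$ & $23\cn11$\\
$\M_{24}$ & $2^6\cn3.S_6$ & $\M_{23}$ & \\
$\J_1$ & $7\cn3$ & $11\cn5$ & $7\cn6$, $11\cn10$, $19\cn6$\\
$\J_2$ & $2^2\cn3$ (A), $7\cn3$ (B) & $A_5$ (5A,B), $2^{1+4}\cn5$ (5C,D), $U_3(3)$ & \\
$\J_3$ & $2^4\cn(3\times A_5)$ (A), $19\cn9$ (B) & $2^4\cn5$, $L_2(16)$ (17), $L_2(19)$ (19) & \\
$\J_4$ & $7\cn3$ & $2^{11}\cn\M_{24}$, $2^{10}\cn L_5(2)$, $2^{1+12}.3\M_{22}$ (11A) & $29\cn28$, $37\cn12$, $43\cn14$\\
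$\Tits$ & $13\cn3$ & $A_5$ & $13\cn6$\\
$\HS$ & $7\cn3$ & $2^{1+4}\cn5$ (5A), $A_5$ (5B), $\M_{22}$ & \\
$\McL$ & $7\cn3$ (B) & $\SL_2(9)$ (5A), $\M_{22}$ & \\
$\He$ & $2^6\cn3.S_6$ & $2^6\cn3.S_6$, $L_2(7)$ (7A--C), $2^{1+6}.L_3(2)$ (7D,E) & $17\cn8$\\
$\Ru$ & $7\cn3$ & $\Tits$ (5A, 13), $A_5$ (5B), $2^3\cn7$ & $29\cn14$\\
$\Suz$ & $2^2\cn3$ (A), $\M_{11}$ (B), $7\cn3$ (C) & $\J_2$, $\M_{11}$, $L_2(25)$ (13) & \\
$\ON$ & $7\cn3$ & $\J_1$, $L_2(7)$ (7B), $L_2(31)$ (31) & \\
$\Co_3$ & $\M_{12}$ (B,C) & $\McL$, $\M_{23}$ & \\
$\Co_2$ & $2^{1+8}\cn S_6(2)$ (A), $7\cn3$ (B) & $\McL$, $\M_{23}$ & \\
$\Co_1$ & $2^2\cn3$ (A), $\Co_2$ (B,C), $7\cn3$ (D) & $3.\Suz$ (5A, 7A, 13), $\Co_2$ & \\
$\Fi_{22}$ & $2^2\cn3$ (A), $2^5.2^8\cn(S_3\times A_6)$ (B--D) & $\M_{22}$, $\Tits$ & \\
$\Fi_{23}$ & $2.\Fi_{22}$ & $2.\Fi_{22}$ & $17\cn16$, $23\cn11$\\
$\Fi_{24}'$ & $2.\Fi_{22}$, $2^{1+12}.3U_4(3)$ & $\Fi_{23}$, $\He$ & \\
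$\HN$ & $2.\HS$, $2^{1+8}.(A_5\times A_5)$ & $2.\HS$, $2^{1+8}.(A_5\times A_5)$ & $19\cn9$\\
$\Ly$ & $7\cn3$ (B) & $3.\McL$ & $31\cn6$, $37\cn18$, $67\cn22$\\
$\Th$ & $2^{1+8}.A_9$ & $2^{1+8}.A_9$, $L_3(3)$ & $19\cn18$, $31\cn15$\\
$\B$ & $\Fi_{23}$ & $\Fi_{23}$, $\HN$, $\Th$ & $47\cn23$\\
$\mathbb M$ & $2.\B$, $2^{1+24}.\Co_1$ & $2.\B$, $2^{1+24}.\Co_1$, $3.\Fi_{24}'$ & $41\cn40$, $59\cn29$, $71\cn35$\\\hline
\end{tabular}}
\caption{Subgroups of $S$ containing $\bar x$. Brackets give the class or order of $\bar x$.}\label{tbl:odd}
\end{table}

\begin{proof}
Put $P=\gen x$ and use induction on $|S|$. Apart from four cases left to the end, Table~\ref{tbl:odd} gives either $N_S(\bar P)$ or a subgroup $X$ containing a conjugate of $\bar x$. Mostly this is because $X$ contains a Sylow $p$-subgroup, or because $S$ has one class of subgroups of order $p$. For $\HN$, $\Th$, $\mathbb M$ and the $3$-elements of $\Fi_{23}$ and $\Fi_{24}'$, the relevant elements centralise an involution, except for orders $13$ in $\Th$ and $29$ in $\mathbb M$. The other entries follow from centraliser orders, power maps and character values.

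If the last column applies, so does Lemma~\ref{lem:count} with $M=G$. (The groups $2.\Ru$ and $2.\B$ have non-central involutions, and so are generated by them.) The subgroups $X$ are of five kinds.

(1) \emph{$X$ is a quasisimple sporadic group.} So is the derived group of its preimage, and induction applies. For $p=3$ we may have to multiply by a central element of order 3. This does no harm, since for $p=3$ all our triangles come from Lemma~\ref{lem:abelian} and have three conjugate entries.

(2) \emph{$\bar x$ acts non-trivially on the elementary abelian $q$-group $V$ that begins the name of $X$.} Let $Q$ be the Sylow $q$-subgroup of the preimage of $V$. If $Q$ is abelian, apply Lemma~\ref{lem:abelian}. This covers $p=3$, since there $q$ divides $|Z|$ only for $2.\M_{12}$ and the even covers of $\Fi_{22}$, where the involutions of $V$ lift to involutions. Otherwise $p\geq5$ and $|Q'|=q\leq3$. By coprime action $C_{[Q,x]}(x)\leq Q'$, so Lemma~\ref{lem:count} applies to $[Q,x]P$.

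(3) \emph{$\bar x$ acts non-trivially on an extraspecial $2$-group $Q$.} Suppose that $|Z|$ is odd, and lift $Q$ to $G$. If $p\geq5$, apply Lemma~\ref{lem:count} to $[Q,x]P$, where $|N:P|=2$. If $p=3$, then in each listed group $[Q/Q',x]$ has dimension at least 2 over $\mathbb F_4$. It therefore contains an $x$-invariant totally singular subgroup of order 4, and Lemma~\ref{lem:abelian} applies to its preimage in $Q$. If $|Z|$ is even, then $G$ is $2.\J_2$ or $2.\HS$, and the preimage of $2^{1+4}\cn5$ has $|N:P|=4$. The non-central involutions of $Q$ are in 2A, as their centralisers have too large a $2$-part for 2B. They lift to involutions, so Lemma~\ref{lem:count} applies again.

(4) \emph{$X$ is $A_5$, $L_2(r)$, $L_3(3)$ or $U_3(3)$.} The groups $A_5$ are taken inside $3.A_6<\J_2$, $L_2(25)<\Tits$ and $U_3(5)<\HS,\Ru$. The groups $L_2(7)$ are taken inside $S_4\times L_3(2)$ and $7\cn3\times L_3(2)$ in $\He$, and inside $L_3(7)<\ON$. Each $X$ lifts isomorphically to $G$, except that $L_2(25)$ may lift to $\SL_2(25)$. (In $\J_2$ the involutions of $A_5$ are in 2A.) In every case the lift has $|N:P|<p-1$, and Lemma~\ref{lem:count} applies.

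(5) \emph{$X=\SL_2(9)<2.A_8<\McL$.} This lifts to $3.\McL$. By~\cite[Theorem 1]{Ma}, every triple of traces is realised by three elements of $\SL_2(9)$ with product 1. So there is a triangle of three conjugates of $x$. These do not commute, as their eigenvalues $\lambda^{\pm1}$ have order 5. Hence $x$ is wild.

Two of the four remaining cases are $(S,p)=(\M_{22},11)$ and $(\Fi_{24}',29)$, where we may take $G=12.\M_{22}$ or $3.\Fi_{24}'$. Let $D$ be the set of elements of order $p$. For $\chi\in\operatorname{Irr}(G)$ let $a_\chi$ be the mean of $\chi$ on $D$. Then $|a_\chi|\leq1$, and $\sum a_\chi^2=m:=|G|/|D|$ equals $66$ or $87/2$. If $x$ is not wild then $D$ contains just $(p-2)|D|$ triangles, and the class multiplication formula gives
\[
\sum_\chi a_\chi^3/\chi(1)=m(p-2)/|D|<1/100 .
\]
In $12.\M_{22}$ the characters with $a_\chi<0$ and $\chi(1)<120$ have degrees $10,10,21,21,21$, so the sum is at least $1-\frac2{10}-\frac3{21}-\frac{66}{120}>\frac1{10}$. In $3.\Fi_{24}'$ it is at least $1-m/783$. So $x$ is wild.

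An element of class 7A in $\ON$ is a transvection in $L_3(7)$. Transvection groups with a common centre or axis are joined by triangles, so $\Delta(x)$ covers $L_3(7)$. Finally, $\Co_3$ has a subgroup $3^5$ with 110 elements of class 3A. Two of them share a non-trivial coset of $P$, so $P$ is joined to another conjugate. As $N_G(P)$ is maximal, $\Delta(x)=G$.
\end{proof}

\subsection{Thin subgroups}

For the rest of this section, $G$ has a faithful transitive binary action with stabiliser $H\neq1$. Every closed subgroup $L\neq G$ meets $Z$ trivially, so $L\cong\bar L$. If also $L\ne1$, then $N_G(L)\neq G$.

\begin{lemma}\label{lem:six}
No closed subgroup of order $6$ has all its elements of prime order special.
\end{lemma}
\begin{proof}
Suppose that $L$ is one. Then $G=2.\J_2$, and $L=\gen x$ is cyclic by Lemma~\ref{lem:special}. Here $x$ is the lift of class 6A with trace $-1$ in degree 6. The class multiplication coefficient of $(x^G,x^G,x^G)$ is $576$, so there is a triangle $(x,y,w)$. It does not lie in $L$, since no three generators of $L$ have product 1. Lemma~\ref{lem:generic}(c) now gives three elements of order 2 or 3, any two of which have different orders. This is absurd.
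\end{proof}

\begin{prop}\label{prop:thin}
Every thin subgroup $L$ is generated by a special element.
\end{prop}
\begin{proof}
By induction on $|L|$, each non-trivial element of $L$ is generic or special. If $x$ is generic then $\Delta(x)\leq\gen{x^{N_G(L)}}$ by Lemma~\ref{lem:generic}(b). So all involutions of $L$ are special by Theorem~\ref{thm:CDP}, and all elements of odd prime order in the Fitting subgroup $F(L)$ are special by Proposition~\ref{prop:odd}. By Lemma~\ref{lem:special}, $L$ has no four-group and $O_3(L)$ is cyclic.

Suppose that $x\in O_3(L)$ has order 9. Its cube is special, so the power maps force $S=\McL$. Then $\bar x$ lies in $3^4\cn A_6$ and, having order 9, acts non-quadratically on $3^4$. The preimage $V$ of $3^4$ is abelian. By Lemma~\ref{lem:abelian} the non-cyclic group $[V,x]$ lies in $O_3(L)$, a contradiction.

Suppose that $x\in L$ has order 4, and put $t=x^2$. A special involution is a square only in $\Co_2$. There $C_G(t)=Q\cn S_6(2)$ with $Q=2^{1+8}_+$, and the square roots of $t$ form two classes, one in $Q$ and one outside. If $x\in Q$, then $x$ lies in a triangle with each of the 112 elements of order 4 in $Q$ that do not commute with it. These all lie in $L$, but a subgroup of $Q$ with no four-group has order at most 8. So $x\notin Q$.

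An element $v\in Q$ of order 4 is centralised by a subgroup $U_3(3)$ of $S_6(2)$. Choose a four-group $\gen{s,s'}$ in this subgroup; we may assume that $x=vs$. The character of degree $23=7+16$ takes the value $-1-8=-9$ on $ts'$, so $ts'$ is conjugate to $t$. Also $x\cdot ts'=v^{-1}ss'$ is a square root of $t$ outside $Q$, so it is conjugate to $x$. Lemma~\ref{lem:generic}(b) gives $ts'\in L$, and $L$ contains a four-group, a contradiction.

Thus $4\nmid|L|$, so $L$ is soluble by the theorems of Burnside and Feit--Thompson. Since $F(L)$ has order dividing 6 and contains its centraliser in $L$, we get $|L|\in\{2,3,6\}$. Now apply Lemma~\ref{lem:six}.
\end{proof}

\subsection{Subgroups containing two atoms}

Suppose that $H$ is not an atom, and let $L\leq H$ be minimal among the non-trivial closed subgroups that are not atoms. By Proposition~\ref{prop:thin}, $L$ contains at least two atoms, and every non-special element of $L\setminus\{1\}$ is generic. Lemma~\ref{lem:generic}(c) applies to $L$, and gives the following.
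\begin{quote}
$(*)$ Let $x\in L$ be generic, and not a product of commuting elements from two atoms of $L$. Then every commuting triangle containing $x$ lies in $L$. If $x$ is an involution, then $\Delta(x)\leq L$ by Lemma~\ref{lem:generic}(a), so $x$ is special.
\end{quote}
Also, by Lemmas~\ref{lem:generic}(b) and~\ref{lem:abelian}:
\begin{quote}
$(**)$ An atom of order 3 centralises every abelian subgroup that it normalises.
\end{quote}
The next three propositions cover all groups with special elements. They show that $L$ does not exist, so $H$ is an atom and is generated by a special element.

\begin{prop}
$S$ is not $\McL$, $\Ly$, $\Suz$ or $\Co_1$.
\end{prop}
\begin{proof}
Otherwise all atoms have order 3. By $(*)$, $|L|$ is odd, so $L$ is soluble. Let $V\leq L$ be abelian and normal in $N_G(L)$, and suppose that $x\in V$ is non-special of prime order $p$. A triangle containing $x$ and lying in $L$ lies in $V$, by Lemma~\ref{lem:generic}(a). Any other has the form $(a^{-1}b,b^{-1}c,c^{-1}a)$ of Lemma~\ref{lem:generic}(c). By $(**)$, $a$ centralises $x$, so it commutes with $b$. The same argument in the closures of the other entries shows that $a,b,c$ commute pairwise. So every such triangle generates a $p$-group, contrary to Proposition~\ref{prop:odd}. By Lemma~\ref{lem:special}, each such $V$ is therefore a cyclic $3$-group. In particular $O_{3'}(L)=1$.

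Let $U$ be a Sylow $3$-subgroup of $L$, and $W$ a maximal abelian normal subgroup of $U$. By $(**)$, each atom in $U$ lies in $C_U(W)=W$. In a group of odd order, an abelian normal subgroup of a Sylow $p$-subgroup lies in $O_{p',p}$ (see~\cite[\S6.5]{Go}). So $W\leq O_3(L)$, and hence every atom of $L$ lies in $O_3(L)\leq U$, and so in $W$. The atoms of $L$ thus generate a non-cyclic abelian normal subgroup of $N_G(L)$, a contradiction.
\end{proof}

\begin{prop}
$S$ is not $\Co_2$, $\Fi_{22}$, $\Fi_{23}$ or $\B$.
\end{prop}
\begin{proof}
Otherwise all atoms have order 2, and we identify them with their generators. Two distinct 2A-involutions have product in 2B or 3A in $\Fi_{22}$ and $\Fi_{23}$; in 2B, 2C, 3B or 4C in $\Co_2$; and in 2B, 2C, 3A or 4B in $\B$. The class of the product determines the orbit of the pair. An element of 2B in $\Fi_{22}$ or $\Fi_{23}$, or of 2C in $\Co_2$ or $\B$, is the product of just one unordered pair.

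\emph{Step 1: $L$ contains two commuting atoms.} Suppose not, and let $a,b\in L$ be distinct atoms. If $ab$ had order 4 then $a$ and $a^b$ would commute, so $x=ab$ has order 3. The subgroups $U_6(2)<\Co_2$ and $2.U_6(2)<\Fi_{22}$, together with $2.\Fi_{22}<\Fi_{23}<\B$, provide a subgroup of $S$ that is a central extension of $U_4(2)$ by a $2$-group, with transvections lifting to 2A. We may assume that it contains $\bar a$ and $\bar b$. The last term $Y$ of the derived series of its preimage is $U_4(2)$ or $2.U_4(2)$, and $x\in Y$ because $a$ inverts $x$.

In a suitable orthonormal basis, $x$ acts as $\operatorname{diag}(\omega,\omega^{-1},1,1)$ and $a$ as the permutation matrix $(12)$. Let $e,d\in Y$ lift $(123)$ and $(34)$. As $Z(Y)$ is a $2$-group, $(x,x^e,x^{e^2})$ is a commuting triangle and $d$ centralises $x$. By $(*)$ and Lemma~\ref{lem:generic}(a), $e$ and $d$ normalise $L$. So $L$ contains a conjugate $a'$ of $a$ acting as $(34)$. Then $aa'$ has order 2 or 4, a contradiction.

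From now on $a,b\in L$ are distinct commuting atoms, and $x=ab$, which is generic.

\emph{Step 2: $S$ is $\Fi_{22}$ or $\Fi_{23}$, or $S=\B$ and $\bar x\in{\rm2C}$.} In the last case $Z=1$, since 2C lifts to elements of order 4. There is a subgroup $S_4$ of $S$ with transpositions in 2A, such that $\bar a=(12)$ and $\bar b=(34)$; for $\B$, use $S_4\times{}^2F_4(2)$. No two lifts of $\bar a$ are conjugate, so the conjugates of $a$ over the transpositions generate a copy of $S_4$ in $G$. Its element $y=(13)(24)$ centralises $x$, so $a^y\in L$. Since $L\cap Z=1$, we have $b=a^y$.

The pairs with products $\bar x$ and $\bar y$ have no common member. By Lemma~\ref{lem:generic}(c), the triangle $(x,y,xy)$ lies in $L$, so $S_4\leq N_G(L)$. The preimage of $C_S(\bar x)$ permutes $\{a,b\}$, so it also normalises $L$. It is maximal and does not contain $S_4$, so $N_G(L)=G$, a contradiction.

\emph{Step 3: $S=\B$ and $\bar x\in{\rm2B}$.} The group $C_S(\bar x)=2^{1+22}.\Co_2$ is perfect and maximal, so its preimage is $C_G(x)=N_G(L)$. Hence $\bar L$ is normal in it. As $\bar L\neq\gen{\bar x}$, it contains $2^{1+22}$, and so another 2B-involution $\bar y$ with $y\in L$. Then $y$ is generic, and $N_G(L)$ contains the distinct maximal subgroups $C_G(x)$ and $C_G(y)$, a contradiction.

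\emph{Step 4: $G=\Co_2$.} Consider the maximal subgroup $M=E\cn\M_{22}\cn2$, where $E=2^{10}$. It acts primitively on each of the sets of 77, 330 and 616 elements of $E$ in 2A, 2B and 2C. On the first it has subdegrees $1,16,60$. So the unordered pairs form orbits of lengths 616 and 2310, with products in 2C and 2B respectively, and we may assume that $a,b\in E$.

Suppose that $L\cap E$ has two elements outside $\mathrm{2A}\cup\{1\}$. Their centralisers generate a group containing $M$, so $M\leq N_G(L)$ and $E\leq L$. Then $N_G(L)$ also contains the centraliser of a 2B-involution, which is not in $M$, a contradiction. Therefore $L\cap E=\gen{a,b}$.

If $x\in{\rm2B}$, then $C_M(x)$ is transitive on seven pairs in $E$ with product $x$. These all lie in $L$, a contradiction. So $x\in{\rm2C}$. At least $2\cdot616-1024=208$ elements $y\in E\cap{\rm2C}$ have $xy\in{\rm2C}$, and at most 30 of them have $a$ or $b$ as a factor. Any other such $y$ lies in $L$ by Lemma~\ref{lem:generic}(c), again a contradiction.
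\end{proof}

\begin{prop}
$G$ is not $2.\J_2$.
\end{prop}
\begin{proof}
Suppose that it is. Since $\J_2$ has one class of elements of order 4, any $u\in L$ of order 4 lies in a subgroup $U_3(3)$, as $\operatorname{diag}(i,i,-1)$ or $\operatorname{diag}(1,i,-i)$. (These have traces $-2$ and $2$ in degree 6, so they represent both lifts.) Cycling the coordinates gives a commuting triangle, which lies in $L$ by $(*)$. The squares of its entries are distinct non-special involutions, whose centralisers are distinct maximal subgroups normalising $L$. So $L$ has no element of order 4.

If two atoms of order 2 in $L$ commute, with product $x$, then $N_G(L)=C_G(x)$. Now $\bar L$ is normal in $2^{1+4}\cn A_5$ and larger than its centre, so it has elements of order 4. Hence there is no such pair. By $(*)$ all involutions of $L$ are special, and so $4\nmid|L|$.

The only special elements of a Sylow $3$-subgroup $E=3^{1+2}$ are central in $E$. So distinct atoms of order 3 never commute, and $(*)$ applies to all generic elements of odd order. A Sylow subgroup $5^2$ has three subgroups in each of two classes, so each of its elements of order 5 lies in a triangle generating it. If $5$ divides $|L|$, then $5^2\leq L$, and $N_G(L)$ covers both the maximal subgroup $5^2\cn D_{12}$ and a centraliser $5\times A_5$. This is impossible.

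If $x\in L$ is non-special of order 3, take $E\ni x$ with centre $\gen u$. The triangle $(x,xu,xu^2)$ lies in $L$, so $N_G(L)$ contains $E$ and covers $C_S(\bar x)=3\times A_4$. The maximal subgroups of $\J_2$ containing $\bar E$ are of type $U_3(3)$ or $3.A_6.2$, and none contains $C_S(\bar x)$. So this is impossible too.

Thus $|L|$ divides 42. In degree 6, a product of two special involutions fixes a non-zero vector, but elements of order 7 and special elements of order 3 do not. So $L$ has at most one involution, and hence has an atom of order 3. By $(**)$ this atom centralises the normal Sylow $7$-subgroup of $L$. As $G$ has no element of order 21, we get $|L|=6$, contrary to Lemma~\ref{lem:six}.
\end{proof}

This proves the `only if' part of Theorem~\ref{thm:trans}.

\section{Intransitive actions}\label{sec:intrans}

\subsection{A criterion}

Call $H\leq G$ \emph{admissible} if $H=G$, or $H\leq Z$, or $H/(H\cap Z)$ is generated by a special element of $G/(H\cap Z)$. For a special element $x$ of order $p$, put $T_x=\gen x\times Z$. Every proper non-central admissible subgroup lies in some $T_x$. The Sylow $p$-subgroup of $T_x$ is elementary abelian of order $p$ or $p^2$, and the others are cyclic.

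A \emph{line} of $T_x$ is a subgroup of order $p$. Given an action of $G$, a line is \emph{occupied} if it is the Sylow $p$-subgroup of $H\cap T_x$ for some point stabiliser $H$.

\begin{prop}\label{prop:lines}
An action of $G$ is binary if and only if every point stabiliser is admissible and no $T_x$ has three occupied lines.
\end{prop}
\begin{proof}
Suppose that the action is binary. Then so is the action on each orbit. The kernel on an orbit with stabiliser $H\neq G$ is $H\cap Z$, so $H$ is admissible by Section~\ref{sec:class}. Suppose that $H_1,H_2,H_3$ occupy three distinct lines of $T_x$, the first of them non-central. Then $H_1\leq T_x$. Choose generators $h_i$ of the lines with $h_1h_2h_3=1$. The group $(H_1\cap H_3)(H_1\cap H_2)$ has order prime to $p$, so it does not contain $h_1$. This contradicts Lemma~\ref{lem:split}.

Conversely, suppose that the conditions hold. Let $H_1,H_2,H_3$ be closed, and let $h_i\in H_i$ have product 1. We may assume that each $H_i$ is proper. We claim that the $h_i$ lie in a common group $T$ equal to $Z$ or to some $T_x$. This is clear if some $h_i$ is central. Otherwise, either the $\bar h_i$ are special in $S$, or $S\in\{\J_2,\Suz,\Co_1\}$ and the $h_i$ are special in $G$. In both cases Lemma~\ref{lem:special} gives the claim.

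It now suffices to split the triple with respect to the groups $H_i\cap T$. As $T$ is abelian, this can be done in each Sylow subgroup separately. There one of the three subgroups contains another, unless they are three distinct lines. Such lines would be occupied, since each $H_i$ is an intersection of stabilisers. So the triple splits by Lemma~\ref{lem:split}, and the action is binary.
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorems~\ref{thm:trans} and~\ref{thm:main}]
We apply Proposition~\ref{prop:lines}. If $p\nmid|Z|$, then $T_x$ has just one line and imposes no condition. If $p$ divides $|Z|$, the central line is occupied exactly when some stabiliser $H\neq G$ contains it, because some conjugate of $H$ meets $T_x$ in $H\cap Z$. The non-central lines behave as follows.
\begin{itemize}
\item In $2.\J_2$, only $\gen g$ can be occupied, so there is no condition.
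\item In $2.\Fi_{22}$ and $6.\Fi_{22}$, the two non-central lines are not conjugate. Any two of the three lines may be occupied.
\item In $2.\B$, the two non-central lines are conjugate. Either they or the central line may be occupied.
\item In $3.\McL$ and $6.\Suz$, let $\zeta\in Z$ have order 3. The lines $\gen{h\zeta}$ and $\gen{h\zeta^2}$ are conjugate to each other, but not to $\gen h$. So the occupied lines are either this pair, or among $\gen h$ and $\gen\zeta$.
\end{itemize}
In every case the conjugates of a subgroup generated by a special element occupy at most two lines of each $T_x$. With the regular action, this completes the proof of Theorem~\ref{thm:trans}. Listing the admissible subgroups allowed by each choice of lines gives Table~\ref{tbl:sets}. Central stabilisers alone occupy at most one line, which gives case (i) of Theorem~\ref{thm:main}.
\end{proof}

\end{document}
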